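# Tight Approximation Bounds for Diameter and Radius in Multi-Pass Streams

Claude

*Autonomous unpublished manuscript*

**Abstract.** One breadth-first search approximates the Diameter and the Radius of an unweighted undirected graph within a factor of 2, and it runs on a stream of edges with $O(n\log n)$ bits of memory. We prove that this factor is optimal for near-linear memory, even with $n^{o(1)}$ passes. All of our bounds are unconditional.

A $p$-pass algorithm that distinguishes Diameter 2 from Diameter 4 needs $\Omega(n^{4/3}/p)$ bits. More generally, for every $D\ge2$, distinguishing Diameter $D$ from $2D$ needs $n^{1+\Omega_D(1)}/p$ bits. This gap cannot be widened, since breadth-first search distinguishes $D$ from $2D+1$. Earlier constructions rely on generalized polygons and cannot pass the ratio $15/8$.

For the slightly smaller gap of $D$ versus $2D-O(\sqrt D)$ we obtain the bound $n^{1+\Omega(1/D^2)}/p$, both for Diameter and for Radius. Our starting point is the layered graph of tuples that Backurs et al. [STOC 2018] introduced to prove conditional lower bounds on running time.

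## 1 Introduction

The Eccentricity of a vertex is its distance to the vertex farthest from it. The largest Eccentricity in a graph is the Diameter, and the smallest is the Radius. Every Eccentricity is within a factor of 2 of both, so a single breadth-first search (BFS) gives a 2-approximation to either.

Better factors can be bought with more searches. An almost-$3/2$ approximation takes $\tilde O(\sqrt n)$ of them [ACIM99, RV13], and an almost-$(2-2^{-k})$ approximation takes $\tilde O(n^{1/(k+1)})$ [CGR16]. Backurs, Roditty, Segal, Vassilevska Williams and Wein [BRSVW18] gave evidence that polynomial overhead in time is needed, by a reduction from $k$-Orthogonal Vectors ($k$-OV). Their method was later pushed to every factor below 2 for Diameter, first in directed graphs [DW21, Li21] and then in undirected graphs [DLV21]. These bounds rest on a hardness hypothesis, and several other such hypotheses have recently been refuted (see the account in [Fis26]).

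We study the same problems when the scarce resource is memory. The edges of an unweighted undirected graph arrive in a stream, and the algorithm may read the stream $p$ times. BFS takes $O(n\log n)$ bits and one pass per level. Approximate shortest paths give a $(2+\varepsilon)$-approximation with $\tilde O(n)$ bits and polylogarithmically many passes [BFKL21].

The known lower bounds that survive many passes come from set disjointness, and were developed for distributed computing. Distinguishing Diameter 2 from 3 takes $\Omega(n^2)$ bits of communication [FHW12]. Grossman, Khoury and Paz [GKP20] reached the ratio $11/6$ with generalized polygons: deleting one edge from the incidence graph of a generalized $\ell$-gon raises its Diameter from $\ell$ to $2\ell-1$. Thick finite generalized polygons do not exist for $\ell>8$ [FH64], so this approach ends at $15/8$. For Radius we know of no superlinear bound beyond the ratio $3/2$ that holds for many passes.

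### 1.1 Our contributions

> **Main Question:** *Can many passes and near-linear memory beat the factor 2 for Diameter or Radius?*

The answer is no for both problems. We write *$(a,b)$-Diameter* for the problem of deciding whether the Diameter is at most $a$ or at least $b$, and define *$(a,b)$-Radius* in the same way. Table 1 summarizes the results.

| Problem | Space in bits | Source |
|---|---|---|
| **Upper bounds** | | |
| $(D,2D+1)$-Diameter or Radius | $O(n\log n)$, with $O(D)$ passes | BFS |
| $(2,4)$-Diameter | $\tilde O(n^{3/2})$, with $O(1)$ passes | from [ACIM99] |
| **Lower bounds, $p$ passes** | | |
| $(2,4)$-Diameter | $\Omega(n^{4/3}/p)$ | Theorem 1 |
| $(D,2D)$-Diameter | $n^{1+D^{-O(D)}}/p$ | Theorem 2 |
| $(D,2D-O(\sqrt D))$-Diameter | $n^{1+\Omega(1/D^2)}/p$ | Theorem 3 |
| $(R,2R-O(\sqrt R))$-Radius | $n^{1+\Omega(1/R^2)}/p$ | Theorem 4 |

*Table 1: The lower bounds hold for randomized algorithms with unlimited running time.*

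**Diameter.** Our first result excludes every ratio below 2 with one fixed exponent.

**Theorem 1 (Beating 2 needs polynomially more space).** *Every $p$-pass algorithm for $(2,4)$-Diameter uses $\Omega(n^{4/3}/p)$ bits.*

Theorem 1 alone leaves room for algorithms that lose a small additive term, as those of [RV13, CGR16] do. The next theorem shows that the same gap is hard at every scale.

**Theorem 2 (BFS is tight for every Diameter).** *Fix $D\ge2$ and let $\delta=1/\big((D+1)(4D)^{D/2}\big)$. Every $p$-pass algorithm for $(D,2D)$-Diameter uses $\Omega(n^{1+\delta}/p)$ bits.*

The exponent must decay with $D$. Near-additive spanners can be built with $n^{1+\delta}$ bits in a constant number of passes [EZ06], and they approximate all sufficiently large distances almost exactly. If we give up a lower-order term in the gap, the decay is only polynomial.

**Theorem 3 (A larger exponent).** *For every sufficiently large fixed $D$, every $p$-pass algorithm for $(D,2D-O(\sqrt D))$-Diameter uses $n^{1+\Omega(1/D^2)}/p$ bits.*

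**Radius and Eccentricities.** The same bound holds for Radius.

**Theorem 4 (BFS is tight for Radius).** *For every sufficiently large fixed $R$, every $p$-pass algorithm for $(R,2R-O(\sqrt R))$-Radius uses $n^{1+\Omega(1/R^2)}/p$ bits.*

Taking $D$ and $R$ to be a large multiple of $\varepsilon^{-2}+b/\varepsilon$ gives the following.

**Corollary 5.** *Fix $0<\varepsilon<1$ and $b\ge0$. A $p$-pass algorithm that estimates the Diameter, the Radius, or all Eccentricities within a factor of $2-\varepsilon$ and additive error $b$ uses $n^{1+\delta}/p$ bits, where $\delta=\Omega\big((\varepsilon^{-2}+b/\varepsilon)^{-2}\big)$.*

The factor is tight for Eccentricities too, since polylogarithmically many searches give a 2-approximation [CG20]. We thus determine the best factor in near-linear space for all three problems. We do not determine the best exponents. Even for $(2,4)$-Diameter, the truth may lie anywhere between $4/3$ and $3/2$.

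**Techniques.** In the graph of [BRSVW18], a vertex stores only part of a tuple. A path between two vertices erases the first one entry by entry while writing in the second. This has two consequences. The graph has far fewer vertices than there are tuples. Also, an entry can be changed only in a layer where it is missing, so correcting a wrong entry forces a long round trip.

That reduction cannot give a space bound as it stands, because the whole graph is determined by a $k$-OV instance much smaller than its vertex set. We instead attach independent input bits to every full tuple. As in [DLV21], a vertex must then store several partial tuples at once, and these would seem to make the vertices outnumber the tuples. We prevent this by letting the alphabets grow geometrically toward the middle of the tuple. An edge now depends on several tuples, which we handle by reducing from disjointness with many players.

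Theorems 3 and 4 use the round trip differently. A path carries one long entry, the name of a copy of a high-girth graph. Unless the two inputs intersect, a path that crosses a certain part of the graph has to change this entry at every step.

### 1.2 Related work

Feigenbaum et al. [FKMSZ08] proved one-pass lower bounds for approximating distances. For $p$ passes, Guruswami and Onak [GO16] proved a bound of the form $n^{1+\Omega(1/p)}/p^{O(1)}$ for computing distances, and Chen et al. [CKPSSY21] gave nearly quadratic bounds for few passes. These results concern one pair of vertices, so they stop applying once there are enough passes to run BFS. Ours hold well beyond that point.

In the CONGEST model, Abboud, Censor-Hillel and Khoury [ACK16] proved lower bounds for approximating Diameter and Radius below $3/2$. Ancona et al. [ACDEV20] reached every factor below 2 for weighted or directed Radius, and brought the Tribes function into this area. A CONGEST bound needs only more input bits than cut edges. A superlinear streaming bound needs more input bits than vertices.

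We borrow the following ideas. Vertices made of several stacks are from [DLV21]. A related layered graph of tuples appears in Woodruff's spanner lower bound [Woo06]. Streaming reductions from multi-player disjointness go back to [AMS99]. Duplicating part of the graph to rule out unwanted centers is a familiar device in Radius lower bounds (see, e.g., [AVW16]).

### 1.3 Organization

Section 2 states the results we use. Section 3 proves Theorems 1 and 2. Section 4 develops the tools for the remaining bounds. Section 5 proves Theorem 4, and Section 6 proves Theorem 3.

## 2 Preliminaries

Graphs are undirected and unweighted, and $d(u,v)$ denotes distance. We write $[N]=\{1,\dots,N\}$ and $x_+=\max(x,0)$. Hidden constants may depend on the fixed parameters $D$ and $R$, except in exponents and in the terms $O(\sqrt D)$ and $O(\sqrt R)$.

A stream lists each edge of a simple graph once, in adversarial order. Algorithms and protocols may use public randomness and may err with probability $1/3$. If the edges are divided among $t$ players, they can simulate a $p$-pass algorithm with $S$ bits of memory using $O(ptS)$ bits of communication.

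Our instance sizes increase by at most a constant factor from one to the next. To reach every large $n$, we add clones of a vertex, each with the same neighbors as the original. This does not change a Diameter or Radius that is at least 2.

We use three known results.

**Disjointness** [KS92, Raz92, Gro09, Jay09]. Suppose $t\ge2$ players hold sets $X_1,\dots,X_t\subseteq Z$. Either the sets are pairwise disjoint, or one element lies in all of them and they are otherwise disjoint. Deciding which case holds takes $\Omega(|Z|/t)$ bits, even when all messages are seen by all players.

**Tribes** [JKS03, JKR09]. Alice and Bob hold $X,Y\subseteq[K]\times[M]$, with $K,M\ge2$. Call a cell of $X\cap Y$ a *witness*. Deciding whether every row contains a witness takes $cKM$ bits, for an absolute constant $0<c\le1$.

**High girth** [Erd59]. For fixed $g\ge 3$ and all large $N$, some $N$-vertex graph has girth greater than $g$ and $\Omega(N^{1+1/g})$ edges.

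## 3 Diameter hardness

Let $G$ be a graph in which every edge carries a set of at most $\ell$ *labels* from a set $Z$. Write $G-z$ for the graph left after deleting all edges that carry $z$. We call $G$ *$D$-critical* if its Diameter is at most $D$ and, for every $z\in Z$, the Diameter of $G-z$ is at least $2D$.

**Lemma 6.** *Fix $D\ge2$ and $\ell\ge1$. If there is a $D$-critical graph with vertex set $V$ and label set $Z$, then $(D,2D)$-Diameter on $O(|V|)$ vertices requires $\Omega(|Z|/p)$ bits.*

*Proof.* We reduce from disjointness with $t=D\ell+1$ players.

To keep the players' edges distinct, we use a symmetric coloring $\chi:[q]^2\to[t]$ with the following property. For all $x,x'\in[q]$ and $i\in[t]$, some $y$ has $\chi(x,y)=\chi(y,x')=i$. A random symmetric coloring fails with probability at most $q^2t(1-t^{-2})^{q-2}$, so such a coloring exists for a constant $q$.

Add an unlabelled loop at every vertex of $G$. The stream describes a graph on $V\times[q]$. For every edge or loop $uv$ of $G$, and distinct vertices $(u,x)$ and $(v,x')$, player $i=\chi(x,x')$ inserts the edge between them if no label of $uv$ lies in $X_i$.

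Suppose the sets are pairwise disjoint, and take two vertices $(u,x)$ and $(v,x')$. Using the loops, choose a walk $u=v_0,\dots,v_D=v$ in $G$. It carries at most $D\ell$ labels, so some player $i$ holds none of them. Choose $x=x_0,\dots,x_D=x'$ with $\chi(x_{j-1},x_j)=i$ for all $j$. This can be done greedily up to $x_{D-2}$, and the property of $\chi$ then supplies $x_{D-1}$. Consecutive vertices $(v_j,x_j)$ are equal or adjacent, so the Diameter is at most $D$.

Suppose instead that $z$ lies in every set. Then every walk in the streamed graph projects to a walk in $G-z$, and the Diameter is at least $2D$. $\square$

### 3.1 Warm-up: Construction for $D=2$

**Construction of the graph.** The labels are the triples $(a,w,b)\in[N]\times[N^2]\times[N]$. There is a vertex $\alpha(a,w)$ for each pair $(a,w)$, and a vertex $\beta(b,w)$ for each pair $(b,w)$. There is also a *middle* vertex $(A,B)$ for all $A,B\subseteq[N]$ with $|A|,|B|\le2$ and $|A|+|B|\le3$. The edges are as follows.

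- $\alpha(a,w)$ is adjacent to $(A,B)$ if $a\in A$. This edge carries the labels $(a,w,b)$ with $b\in B$.
- $\beta(b,w)$ is adjacent to $(A,B)$ if $b\in B$. This edge carries the labels $(a,w,b)$ with $a\in A$.
- Distinct middle vertices $(A,B)$ and $(A',B')$ are adjacent if $A=A'$ or $B=B'$. This edge has no labels.

There are $O(N^3)$ vertices and $N^4$ labels, and each edge has at most two labels. By Lemma 6, Theorem 1 follows once we show that the graph is 2-critical.

**The Diameter is at most 2.** The vertices $\alpha(a,w)$ and $\alpha(a',w')$ share the neighbor $(\{a,a'\},\emptyset)$. The vertices $\alpha(a,w)$ and $\beta(b,w')$ share the neighbor $(\{a\},\{b\})$. From $\alpha(a,w)$ we reach $(A,B)$ through $(\{a\},B)$. The cases for $\beta$ are symmetric. Finally, $(A,B)$ reaches $(A',B')$ through $(A,B')$ or $(A',B)$. One of these two is a vertex, since the four sets have total size at most 6.

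**Deleting a label gives Diameter at least 4.** Fix $z=(a,w,b)$. Let $\varphi$ equal $2$ at $\alpha(a,w)$, $-2$ at $\beta(b,w)$, and $0$ at all other $\alpha$ and $\beta$ vertices. At middle vertices let
$$\varphi(A,B)=\mathbf 1[a\in A]-\mathbf 1[b\in B].$$
In $G-z$, all neighbors of $\alpha(a,w)$ have value $1$, and all neighbors of $\beta(b,w)$ have value $-1$. An edge between middle vertices changes at most one of the two indicators. Every other edge joins a vertex of value $0$ to a middle vertex. So $\varphi$ changes by at most 1 along each edge, and $\alpha(a,w)$ and $\beta(b,w)$ are at distance at least 4. This proves Theorem 1.

### 3.2 Construction for general $D$

We prove the following, which together with Lemma 6 implies Theorem 2.

**Theorem 7.** *For every $D\ge2$ there is an integer $\sigma\le(D+1)(4D)^{D/2}$ with the following property. For every $N$ there is a $D$-critical graph with $O(N^{\sigma-1})$ vertices, $N^\sigma$ labels, and at most $D^2$ labels on each edge.*

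**Construction of the graph.** Let $C=4D$. For $i\in[D+1]$, put
$$s_i=C^{\min(i,\,D+2-i)-1},\qquad \Sigma_i=[N^{s_i}].$$
The label set is $Z=\Sigma_1\times\dots\times\Sigma_{D+1}$, and $\sigma=\sum_i s_i$. Each $s_i$ is at most $C^{D/2}$, so $\sigma$ satisfies the stated bound.

A *left stack* of height $y\in[D]$ is a sequence $(a_1,\dots,a_y)$ with $a_i\in\Sigma_i$. A *right stack* of height $y\in[D]$ is a sequence $(b_{D+1},b_D,\dots,b_{D+2-y})$ with $b_i\in\Sigma_i$. In both cases the last entry is the *top*. A *family* is a set of stacks of one kind whose heights sum to at most $D$.

For a family $A$, let $A|_y$ be the family obtained by cutting each stack down to its first $y$ entries. Empty stacks are always discarded. Two families are *close* if removing the top of any stack in either one leaves the empty sequence or a prefix of a stack in the other.

The vertices are the triples $(h,A,B)$ with $0\le h\le D$, where $A$ is a family of left stacks of height at most $h$, and $B$ is a family of right stacks of height at most $D-h$. There are three types of edges between distinct vertices.

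1. $(h,A,B)$ is adjacent to $(h,A',B)$ if $A$ and $A'$ are close.
2. $(h,A,B)$ is adjacent to $(h,A,B')$ if $B$ and $B'$ are close.
3. $(h,A,B)$ is adjacent to $(h-1,A',B')$ if $A'=A|_{h-1}$ and $B=B'|_{D-h}$.

Only edges of type 3 have labels. Such an edge carries the label $(a_1,\dots,a_h,b_{h+1},\dots,b_{D+1})$ for each stack $(a_1,\dots,a_h)\in A$ of height $h$ and each stack $(b_{D+1},\dots,b_{h+1})\in B'$ of height $D-h+1$. This gives at most $D^2$ labels.

**Claim 8.** *The graph has $O(N^{\sigma-1})$ vertices.*

*Proof.* The number of choices for $h$ and for the heights of the stacks depends only on $D$. Say that an entry from $\Sigma_i$ has size $s_i$. It suffices to show that the entries of any vertex have total size at most $\sigma-1$. A vertex has at most $2D$ entries.

Suppose first that some stack has height $y>D/2$. By symmetry, assume it is a left stack, and put $x=D-y$. The other left stacks have total height at most $x$. The right stacks have height at most $D-h\le x$. The tall stack has no entry from $\Sigma_{y+1}$, and $s_{y+1}=C^x$, so its size is at most $\sigma-C^x$. If $x=0$ there are no other stacks, and we are done. Otherwise every other entry has size at most $C^{x-1}$, so the total is at most
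$$\sigma-C^x+2D\,C^{x-1}=\sigma-C^x/2\le\sigma-1.$$

Now suppose all heights are at most $x=\lfloor D/2\rfloor$. The total size is then at most $2D\,C^{x-1}=C^x/2$, while $\sigma\ge s_{x+1}=C^x$. $\square$

**Claim 9.** *Let $A$ and $A'$ be families of the same kind whose stacks have height at most $g$. There is a sequence $A=A_0,\dots,A_g=A'$ of such families in which consecutive families are close.*

*Proof.* For $g=0$ both families are empty. Otherwise, form $A_\tau$ by removing the top $\tau$ entries from each stack of $A$, removing the top $g-\tau$ entries from each stack of $A'$, and taking the union. Consecutive families are close by construction.

For $y\le g$ we have $(y-\tau)_+\le y(1-\tau/g)$ and $(y-g+\tau)_+\le y\tau/g$. Hence the heights in $A_\tau$ sum to at most $D(1-\tau/g)+D\tau/g=D$. $\square$

**Claim 10.** *The Diameter is at most $D$.*

*Proof.* Take vertices $(h,A,B)$ and $(h',A',B')$ with $h\ge h'$. We walk from the first to the second in three phases.

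- By Claim 9, at most $D-h$ edges of type 2 turn $B$ into $B'|_{D-h}$.
- Next, $h-h'$ edges of type 3 lead through the vertices $(g,A|_g,B'|_{D-g})$ for $g=h,\dots,h'$.
- By Claim 9, at most $h'$ edges of type 1 turn $A|_{h'}$ into $A'$.

The total is at most $(D-h)+(h-h')+h'=D$. $\square$

**Claim 11.** *For every $z\in Z$, the Diameter of $G-z$ is at least $2D$.*

*Proof.* For a left family $A$, let $\mu(A)$ be the length of the longest common prefix of $(z_1,z_2,\dots)$ with a stack of $A$. For a right family, define $\mu$ using $(z_{D+1},z_D,\dots)$. Put $\mu(\emptyset)=0$, and define
$$\varphi(h,A,B)=\mu(A)-\mu(B).$$

Close families have values of $\mu$ that differ by at most 1. So edges of types 1 and 2 change $\varphi$ by at most 1.

Along an edge of type 3, we have $\mu(A')=\min(\mu(A),h-1)$ and $\mu(B)=\min(\mu(B'),D-h)$. Therefore $\varphi$ decreases by exactly
$$\mathbf 1[\mu(A)=h]+\mathbf 1[\mu(B')=D-h+1].$$
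If both indicators equal 1, the edge carries the label $z$. Thus every edge of $G-z$ changes $\varphi$ by at most 1.

The vertex $(D,\{(z_1,\dots,z_D)\},\emptyset)$ has value $D$, and the vertex $(0,\emptyset,\{(z_{D+1},\dots,z_2)\})$ has value $-D$. Their distance in $G-z$ is at least $2D$. $\square$

Claims 8, 10 and 11 prove Theorem 7.

## 4 Tools for larger exponents

Fix an integer $r\ge3$ and put $L=r^2$. Let $H$ be a graph on a set $U$ of $N$ vertices, with girth greater than $3L$ and $\Omega(N^{1+1/(3L)})$ edges. Hidden constants may depend on $r$.

### 4.1 Spiders and hops

A *spider with $j$ legs* consists of $j$ paths with $r$ edges each, called *legs*, which share their first vertex and are otherwise disjoint. The shared vertex is the *root*, and the other ends are the *feet*. We number the edges of each leg from the root and call them *odd* or *even* accordingly.

An $N$-vertex graph with at least $eN$ edges has a subgraph of minimum degree at least $e$, and so contains every tree with $e$ edges. For fixed $j$ we can therefore greedily find
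$$K=\Omega(N^{1+1/(3L)})$$
edge-disjoint spiders in $H$. Fix such a collection and delete all other edges of $H$. From now on, "leg" means a leg of one of these spiders.

A *hop* is a path $Q$ in $H$ with at least one edge. Its *weight* is $2r$ plus its number of edges. A hop *follows* a leg if two consecutive edges of the hop lie on that leg. One of these two edges is then odd and the other is even.

A set of hops defines a metric on $U$. The distance from $u$ to $v$ is the least total weight of a sequence of these hops leading from $u$ to $v$, capped at $2L$.

**Lemma 12.** *Let $\Lambda$ be a leg.*

*(a) A hop with fewer than $2L$ edges that does not follow $\Lambda$ contains at most one edge of $\Lambda$.*

*(b) Suppose $u$ and $v$ are the ends of a path in $H$ that contains $\Lambda$ and has at most $2r$ edges. In the metric defined by any set of hops that do not follow $\Lambda$, their distance is $2L$.*

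*Proof.* (a) Suppose the hop contains two edges of $\Lambda$. Among their endpoints, take the two that are farthest apart on $\Lambda$. The hop and $\Lambda$ both contain a path between these two vertices. The two paths have fewer than $2L+r\le3L$ edges in total, so they coincide by the girth bound. Hence the hop follows $\Lambda$.

(b) Suppose a sequence of such hops from $u$ to $v$ has weight less than $2L$. It forms a walk with fewer than $2L$ edges. This walk uses every edge of the given path, since otherwise the two would contain a cycle of length less than $2L+2r\le3L$. In particular, it uses all $r$ edges of $\Lambda$. By (a) there are at least $r$ hops, so the weight is at least $2r^2=2L$, a contradiction. $\square$

### 4.2 The base graph

Suppose we are given a list of spanning subgraphs of $H$, which we call *copies*. The *base graph* consists of the set $U$ and of the copies, all on disjoint vertex sets. In addition, each $u\in U$ is joined to its counterpart in each copy by a new path with $r$ edges.

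Every vertex of the base graph is within distance $r$ of $U$. Consider a path in the base graph that joins two vertices of $U$ and has no other vertex in $U$. It passes through a single copy, where it traces a hop. Its length is exactly the weight of that hop.

### 4.3 Profiles

A *profile* is a function $f:U\to\mathbb Z_{\ge0}$ with $\sum_u f(u)\le L$. There are at most $(N+1)^L$ profiles. Let $L_u$ be the profile with value $L$ at $u$. Two distinct profiles are *adjacent* if they differ by at most 1 at every vertex.

Profiles take the place of the stacks of Section 3. The next lemma erases one profile while writing in another.

**Lemma 13.** *For profiles $f,g$ and $0\le\tau\le L$, define pointwise*
$$h_\tau=\max\big(f-\tau,\ g-(L-\tau),\ 0\big).$$
*Then each $h_\tau$ is a profile, $h_0=f$, and $h_L=g$. Consecutive profiles are equal or adjacent.*

*Proof.* We have $\sum_u(f(u)-\tau)_+\le L-\tau$ and $\sum_u(g(u)-L+\tau)_+\le\tau$. The other assertions are immediate. $\square$

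## 5 Lower bound for Radius

We reduce from two-player disjointness and prove the following.

**Theorem 14.** *Let $M=N^{2L}$. Sets $X,Y\subseteq[K]\times[M]$ determine a graph on $O(N^{2L+1})$ vertices, each of whose edges depends on at most one of the two sets, with the following properties.*

1. *If $X\cap Y\ne\emptyset$, the Radius is at most $L+4r+2$.*
2. *If $X\cap Y=\emptyset$, the Radius is at least $2L-r+1$.*

The disjointness instance has $KM=\Omega(N^{2L+1+1/(3L)})=n^{1+\Omega(1/L^2)}$ elements. Theorem 4 follows by taking the largest $r$ with $r^2+4r+2\le R$.

**Construction of the graph.** Use spiders with $L+1$ legs, indexed by $[K]$. Take the base graph with one copy for each $w\in[M]$. In copy $w$, Alice inserts the odd edges of spider $i$ if $(i,w)\in X$. Bob inserts its even edges if $(i,w)\in Y$. All remaining edges of the construction are fixed, and Alice inserts them.

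Let $\rho$ be the metric defined by the hops that follow no leg. It does not depend on the inputs. For each profile $T$, put
$$U_T=\{u\in U:\ \rho(u,v)\ge T(v)\text{ for all }v\in U\}.$$
Let $\Gamma_T$ be the graph whose vertices are the profiles supported on $U_T$, with adjacency as in Section 4.3.

For every $T$, add two disjoint instances of $\Gamma_T$ to the base graph. In each instance, join $L_u$ to $u$ for all $u\in U_T$. The base graph has $O(NM)$ vertices, and the added graphs have at most $2(N+1)^{2L}$ in total.

**Correctness of the construction.**

**Case 1: the sets intersect.** Let $(i,w)\in X\cap Y$. All of spider $i$ is present in copy $w$. So its root $o\in U$ is within distance $3r$ of each of its feet in $U$.

Fix a profile $T$. By Lemma 12(b), any two of these feet are at $\rho$-distance $2L$. Hence, for each $v$ in the support of $T$, at most one foot $u$ has $\rho(u,v)<T(v)\le L$. The support has at most $L$ vertices and there are $L+1$ feet, so some foot $u$ lies in $U_T$.

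By Lemma 13, every vertex of $\Gamma_T$ is within distance $L$ of $L_u$. Thus $o$ is within distance $L+3r+1$ of every vertex in every instance of every $\Gamma_T$.

For $T=0$ we have $U_T=U$. Every vertex of the base graph is therefore within distance $r+1$ of an instance of $\Gamma_0$. The Eccentricity of $o$ is at most $L+4r+2$.

**Case 2: the sets are disjoint.** No copy contains both an odd and an even edge of the same spider. So no hop inside a copy follows a leg. A path through an instance of some $\Gamma_T$ between distinct vertices of $U$ has length at least $L$. Splitting a shortest path at its vertices in $U$, we obtain
$$d(u,v)\ge\min(\rho(u,v),L)\qquad\text{for all }u,v\in U.$$
In particular, for every profile $T$,
$$d(v,u)\ge T(v)\qquad\text{for all }v\in U,\ u\in U_T.\tag{1}$$

We now find a far vertex for each vertex $P$.

**Case 2.1: $P$ lies in one of the added graphs.** Let $T$ be the profile that $P$ represents. Choose an instance of $\Gamma_T$ that does not contain $P$, and let $P^*$ be the zero profile in it. On a shortest path from $P$ to $P^*$, let $v$ be the first vertex in $U$ and let $u$ be the last. Then $u\in U_T$.

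The path takes at least $L-T(v)+1$ steps to reach $v$, because it must first reach $L_v$. It takes at least $T(v)$ steps from $v$ to $u$, by (1). It takes at least $L+1$ steps from $u$ to $P^*$. The total is at least $2L+2$.

**Case 2.2: $P$ lies in the base graph.** Choose $v\in U$ within distance $r$ of $P$, and put $T=L_v$. Let $P^*$ be the zero profile in an instance of $\Gamma_T$. By (1), a path from $v$ to $P^*$ takes at least $L$ steps to reach $U_T$. It takes at least $L+1$ more after its last visit to $U_T$. Hence $d(P,P^*)\ge2L+1-r$.

This proves Theorem 14.

## 6 Diameter lower bound with a larger exponent

Here the Diameter will be small when *every* spider is complete in some copy, so we reduce from Tribes. We first show that Tribes stays hard when no copy serves two spiders.

### 6.1 Tribes with separated witnesses

**Lemma 15.** *Let $K$ be sufficiently large and $M\ge K^3$. Tribes requires $\Omega(KM)$ bits even under the promise that no column contains two witnesses.*

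*Proof.* Suppose the promise problem has a protocol with $b$ bits. Reduce its error to $1/10$ by repetition. We use it to solve unrestricted Tribes.

Using public coins, pick each cell independently with probability $\eta=c/100$. Abort if more than $10\eta KM$ cells are picked, which happens with probability at most $1/10$. Alice sends her entries in the picked cells. Bob replies with $K$ bits marking the rows that contain a picked witness. Both players replace each marked row by a row that contains only its first cell. This preserves the answer.

A row with more than $(2/\eta)\ln K$ witnesses remains unmarked with probability at most $K^{-2}$. So with probability $1-o(1)$, every row now has $O(\log K)$ witnesses.

The players apply an independent public random permutation to each row. The probability that some column then contains two witnesses is $O(K^2\log^2K/M)=o(1)$. Finally, they run the given protocol.

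The total error is at most $1/5+o(1)$, and the cost is at most $cKM/10+K+O(b)$. Hence $b=\Omega(KM)$. $\square$

### 6.2 The $L+O(r)$ vs $2L-2$ construction

**Theorem 16.** *Let $M=N^L$. Sets $X,Y\subseteq[K]\times[M]$ that satisfy the promise of Lemma 15 determine a graph on $O(N^{L+1}\log N)$ vertices, each of whose edges depends on at most one of the two sets, with the following properties.*

1. *If every row contains a witness, the Diameter is at most $L+5r+3$.*
2. *Otherwise, the Diameter is at least $2L-2$.*

Since $K\le N^2$ and $L\ge9$, Lemma 15 applies. It gives a communication bound of $\Omega(KM)=n^{1+\Omega(1/L^2)}$. Theorem 3 follows by taking the largest $r$ with $r^2+5r+3\le D$.

**Construction of the graph.** Use spiders with one leg. Denote the legs by $\Lambda_1,\dots,\Lambda_K$, and let $a_i,b_i$ be the ends of $\Lambda_i$.

Choose a family $\mathcal F$ of functions $[K]\to\{\mathsf{odd},\mathsf{even},\mathsf{input}\}$ such that every assignment to at most $2L$ indices extends to a member of $\mathcal F$. A random function extends a given assignment with probability at least $3^{-2L}$. By a union bound, $O(\log N)$ functions suffice.

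Take the base graph with one copy for each pair $(w,\kappa)\in[M]\times\mathcal F$. In this copy, the edges of $\Lambda_i$ are determined as follows.

- If $\kappa(i)=\mathsf{odd}$, exactly the odd edges are present.
- If $\kappa(i)=\mathsf{even}$, exactly the even edges are present.
- If $\kappa(i)=\mathsf{input}$, the odd edges are present when $(i,w)\in X$, and the even edges are present when $(i,w)\in Y$.

Let $\rho_i$ be the metric defined by the hops that follow at most one leg and do not follow $\Lambda_i$. By Lemma 12(b), $\rho_i(a_i,b_i)=2L$. Define
$$\gamma(u,v)=\min_{i\in[K]}\ \min\big(\rho_i(u,a_i)+\rho_i(v,b_i),\ \ \rho_i(u,b_i)+\rho_i(v,a_i)\big).$$
This function does not depend on the inputs. By the triangle inequality, $\gamma(u,u)\ge2L$.

Call a profile $f$ *valid* if $f(u)+f(v)\le\gamma(u,v)$ for all $u,v$ in its support. Each $L_u$ is valid. Add one vertex for each valid profile, join adjacent valid profiles, and join $L_u$ to $u$ for every $u\in U$. The number of vertices is $O(NM\log N+(N+1)^L)$, as required.

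**Correctness of the construction.**

**Case 1: every row contains a witness.** We first show that
$$d(u,v)\le\gamma(u,v)+3r\qquad\text{whenever }u,v\in U\text{ and }\gamma(u,v)<2L.\tag{2}$$

Consider a hop of weight less than $2L$ that follows at most one leg. If it follows $\Lambda_j$, let $(j,w)$ be a witness. Otherwise let $w$ be arbitrary. By Lemma 12(a), the hop contains at most one edge of each leg that it does not follow. Choose $\kappa\in\mathcal F$ that assigns $\mathsf{input}$ to the leg it follows, if any, and assigns the parity of that single edge to each other leg it uses. The whole hop is then present in copy $(w,\kappa)$.

It follows that $d(u,v)\le\rho_i(u,v)$ whenever $\rho_i(u,v)<2L$. The leg $\Lambda_i$ is itself a hop of this kind, so also $d(a_i,b_i)\le3r$. Together these facts give (2).

Next, let $f$ be valid and let $u$ be in its support. We claim that
$$d(f,L_u)\le L-f(u).\tag{3}$$
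At each step, increase the value at $u$ by 1 and decrease every other positive value by 1. The other values initially sum to at most $L-f(u)$, so we reach $L_u$ after $L-f(u)$ steps. The total never exceeds $L$. The sum of the values at two distinct vertices of the support never increases, and $\gamma(v,v)\ge2L$ for all $v$. So all profiles along the way are valid, which proves (3).

Now take any two valid profiles $f$ and $g$.

**Case 1.1: $f(u)+g(v)-L\le\gamma(u,v)$ for all $u$ in the support of $f$ and $v$ in the support of $g$.** Consider the profiles $h_\tau$ of Lemma 13. Two positive values that both come from $f$, or both from $g$, satisfy the validity condition because $f$ and $g$ are valid. A value from $f$ at $u$ and a value from $g$ at $v$ sum to $f(u)+g(v)-L\le\gamma(u,v)$. So every $h_\tau$ is valid, and $d(f,g)\le L$.

**Case 1.2: some such $u,v$ have $\gamma(u,v)\le f(u)+g(v)-L-1$.** Walk from $f$ to $L_u$, then to $u$, to $v$, to $L_v$, and to $g$. By (2) and (3), the length is at most
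$$(L-f(u))+1+(\gamma(u,v)+3r)+1+(L-g(v))\le L+3r+1.$$

Every vertex is within distance $r+1$ of a valid profile. The Diameter is therefore at most $L+5r+3$.

**Case 2: row $i$ contains no witness.** A hop inside copy $(w,\kappa)$ can follow $\Lambda_j$ only if $(j,w)$ is a witness. By the promise, it follows at most one leg, and that leg is not $\Lambda_i$. So its weight is at least the $\rho_i$-distance between its ends.

For a valid profile $f$, define
$$F_a(f)=\max_{u\in U}\big(f(u)-\rho_i(u,a_i)\big)_+,\qquad F_b(f)=\max_{u\in U}\big(f(u)-\rho_i(u,b_i)\big)_+.$$
Each changes by at most 1 between adjacent profiles. By validity, they are never both positive. Put
$$\Phi(f)=(F_a(f)-1)_+-(F_b(f)-1)_+.$$

Suppose $\Phi(f)>0$ and $g$ is a valid profile adjacent to $f$. Then $F_a(g)\ge1$, so $F_b(f)=F_b(g)=0$, and hence $|\Phi(f)-\Phi(g)|\le1$. The case $\Phi(f)<0$ is symmetric. Thus $\Phi$ changes by at most 1 along every edge between profiles.

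Extend $\Phi$ to $U$ by
$$\Phi(u)=\Phi(L_u)=\big(L-1-\rho_i(u,a_i)\big)_+-\big(L-1-\rho_i(u,b_i)\big)_+.$$
We claim that $|\Phi(u)-\Phi(v)|\le\rho_i(u,v)$. If both values are nonnegative, or both are nonpositive, only one of the two terms is present, and the claim is the triangle inequality. If $\Phi(u)>0>\Phi(v)$, then $\rho_i(a_i,b_i)=2L$ gives
$$\Phi(u)-\Phi(v)=2L-2-\rho_i(u,a_i)-\rho_i(v,b_i)\le\rho_i(u,v).$$

A shortest path from $a_i$ to $b_i$ splits into edges between profiles, edges between some $u$ and $L_u$, and paths through single copies. Along each piece, $\Phi$ changes by at most the length of the piece. Therefore
$$d(a_i,b_i)\ge\Phi(a_i)-\Phi(b_i)=2L-2.$$
This proves Theorem 16.
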